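# POLYNOMIAL CONVERGENCE RATES IN SEVERELY ILL-POSED INSTRUMENTAL-VARIABLES REGRESSION

Claude

*Autonomous unpublished manuscript*

In nonparametric regression with instrumental variables, the known optimal convergence rates deteriorate as the joint density of regressors and instruments becomes smoother, and are logarithmic when it is analytic. We show that this cost need only be paid for the bias of ordinary regression, which inherits smoothness from the joint distribution of regressors and disturbance. For every sufficiently smooth design, over classes that restrict this bias, the minimax risk has the order of the ordinary regression risk plus the risk of an inverse problem for the bias alone. The rate is attained by correcting a regression estimator so that its residuals are orthogonal to estimated canonical instruments. For almost every analytic design, with an equally regular disturbance and as many instruments as regressors, the optimal mean integrated squared error for a function of $p$ variables with $s$ derivatives is $n^{-\min\{1/3,\,2s/(2s+p)\}+o(1)}$, rather than logarithmic. One surplus instrument raises $1/3$ to $1/2$.

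**1. Introduction.** We observe independent copies of a triple $(X,W,Y)$ satisfying

$$Y=g(X)+U,\qquad E(U|W)=0,\tag{1.1}$$

and wish to estimate $g$. The disturbance $U$ may be correlated with the regressor $X$, and the instrument $W$ allows their contributions to $Y$ to be separated. For instance, $Y$ might be consumption of electricity, $X$ its price, $U$ an unrecorded component of demand to which the supplier responds, and $W$ a measure of the supplier's costs. The function $g$ may have kinks, at prices where households switch appliances, even though prices, costs and tastes have a very smooth joint distribution.

For such a problem, current theory is discouraging. Model (1.1) implies that

$$Kg=E(Y|W),\qquad\text{where } Kh=E\{h(X)|W\}.\tag{1.2}$$

The smoother the density of $(X,W)$, which we call the design, the faster the singular values of $K$ decrease. Following work of Newey and Powell [17], Hall and Horowitz [12] derived optimal rates for polynomial decrease, and Chen and Reiss [6] covered exponential decrease. If $g$ has $s$ derivatives and the design is analytic, every estimator has worst-case mean integrated squared error of order at least $(\log n)^{-2s}$. The theory has since been extended to uniform norms [4], adaptive procedures [5] and reproducing-kernel methods [1, 15]. The logarithmic rate is commonly regarded as intrinsic; see, for example, [7].

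There is reason to question that interpretation. Suppose a small normal variable, independent of everything else, is added to the regressor before $Y$ is generated. This partly randomizes $X$ and ought to help, yet it turns a polynomial minimax rate into a logarithmic one. The explanation lies in the least favorable disturbances. They conceal a rapidly oscillating change in $g$ by containing an equal and opposite oscillating function of $X$. A disturbance whose joint distribution with $X$ is smooth cannot do this.

We therefore study the *confounding function* $b$, defined by

$$b(x)=E(U|X=x),\qquad m(x)=E(Y|X=x)=g(x)+b(x).\tag{1.3}$$

Estimating $m$ is a well-posed problem, so only $b$ need be recovered through the instrument. Moreover, $b$ is determined by the distribution of $(X,U)$, whatever $g$ may be. When the distribution of $(X,W,U)$ is smooth, the property that makes (1.2) severely ill-posed also makes $b$ easy to approximate.

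We prove that an arbitrary regression estimator can be corrected for endogeneity without inflating its error, at an additive cost that depends only on $b$ and the design (Theorem 4.1). The resulting rate is optimal for each sufficiently smooth design, whatever the pattern of its singular values (Theorems 4.2 and 4.5). For almost every analytic design, analyticity of the joint density of $(X,U)$ is enough to give a polynomial rate, and we find its exact exponent (Theorem 4.3). Confidence bands for $m$ can be converted into bands for $g$ (Theorem 4.4). These gains are unavailable to any method that adapts to the smoothness of $g$ regardless of the disturbance (Theorem 4.6).

Polynomial rates in severely ill-posed problems are known under source conditions on $g$ itself [2, 9]. In a normal design those conditions force $g$ to be an entire function. They are also known in triangular models [18], which restrict the equation linking $X$ to $W$. We require neither.

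Shrinking an instrumental-variables estimator toward least squares is an old idea, found in the $k$-class [23], in anchor regression [20] and its nonlinear version [8], and in the starting values of iterative methods [11]. Closest in spirit are Kallus, Puli and Shalit [14] and Oprescu and Kallus [19]. They correct a confounded estimate of the effect of a binary treatment, using a finite-dimensional model for its bias, and no ill-posed equation arises. Our correction is a form of the dual least-squares method [10], with spectral instruments as in [9, 16] and a penalty in the style of [3]. To our knowledge, neither the minimax decomposition nor the polynomial rates have been obtained before.

Section 2 explains the method when the design is known, and Section 3 removes that assumption. Results are in Section 4, examples in Section 5 and proofs in Section 6. We do not treat variables shared by $X$ and $W$, or finite-sample performance.

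**2. Model and estimator when the design is known.**

2.1. *Model.* The sample has size $2n$, and $\mathbb E_1$ and $\mathbb E_2$ denote averages over its two halves. Write $\|\cdot\|$ for the norms of $L_2(P_X)$ and $L_2(P_W)$ and for operator norms, and $|\cdot|$ for the Euclidean norm. The adjoint of $K$ is $K^*\psi=E\{\psi(W)|X\}$. Assume $K$ is compact, with singular values $1=\sigma_1\ge\sigma_2\ge\cdots\ge0$ and orthonormal singular functions satisfying $K\phi_j=\sigma_j\psi_j$. We do not assume that $K$ is injective.

Let $\Phi_\sigma$ be the projection onto the span of those $\phi_j$ with $\sigma_j>\sigma$. For $\beta,M>0$, define

$$\mathcal B(\beta,M)=\{a:\|a-\Phi_\sigma a\|\le M\sigma^\beta\text{ for all }\sigma>0\}.\tag{2.1}$$

Conditions of this type are usually imposed on $g$; we shall impose them on $b$. A sufficient condition for $b\in\mathcal B(\beta,M)$, with $\beta\le1$, is

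$$|E\{Uh(X)\}|\le M\|h\|^{1-\beta}\|Kh\|^\beta\qquad\text{for all }h,\tag{2.2}$$

as can be seen by taking $h=b-\Phi_\sigma b$. In words, a function of $X$ which the instrument can scarcely predict is nearly uncorrelated with the disturbance. Thus $\beta$ measures the strength of the instrument *relative to that of the confounding*.

2.2. *Corrected regression estimator.* Let $\tilde g$, the pilot, be an estimator of $m$ computed from the first half of the sample. Consider

$$\tilde g+\sum_{j\le N}\sigma_j^{-1}\,\mathbb E_2[\psi_j(W)\{Y-\tilde g(X)\}]\,\phi_j.$$

Given $\tilde g$, the $j$th coefficient in the sum is unbiased for $\langle g-\tilde g,\phi_j\rangle$, and $g-\tilde g=(m-\tilde g)-b$. Suppose $b\in\mathcal B(\beta,M)$ and $E[\{Y-\tilde g(X)\}^2|W,\tilde g]\le C$. Then the mean squared $L_2$ error is at most

$$2E\|\tilde g-m\|^2+2M^2\sigma_{N+1}^{2\beta}+CV_N,\qquad V_N=\frac1n\sum_{j\le N}\sigma_j^{-2}.\tag{2.3}$$

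The regression error is never divided by a singular value, and $g$ does not appear in the other two terms. We shall show that this behavior survives estimation of $K$ and empirical choice of $N$.

**3. Estimators when the design is unknown.** Let $X\in[0,1]^p$ and $W\in[0,1]^q$, and put $d=\max(p,q)$. Fix an integer $r>d$, and define

$$\ell=\lceil n^{1/(2r)}\rceil,\qquad\eta=(\ell^d n^{-1}\log n)^{1/2},\qquad\bar\eta=\eta\log n.$$

Let $\mathcal S$ and $\mathcal V$ be the spaces of functions of $x$ and $w$, respectively, that are polynomials of degree less than $r$ on each cube of the regular partition of side $1/\ell$. Let $\mathbf x=\mathbf x(X)$ and $\mathbf w=\mathbf w(W)$ be vectors of basis functions for these spaces; the choice of bases is immaterial. Put

$$G_i=\mathbb E_i\mathbf x\mathbf x',\qquad H_i=\mathbb E_i\mathbf w\mathbf w',\qquad B_i=\mathbb E_i\mathbf w\mathbf x',\qquad\widehat B=H_1^{-1/2}B_1G_1^{-1/2}.$$

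The singular values $1=\hat\sigma_1\ge\hat\sigma_2\ge\cdots$ of $\widehat B$, extended by zeros, are sample canonical correlations. If $\mathbf u_j$ is the $j$th left singular vector, then $\hat\psi_j=\mathbf u_j'H_1^{-1/2}\mathbf w$ is the $j$th canonical instrument. Let $\bar N$ be the number of $j$ with $\hat\sigma_j\ge\bar\eta$, and put $\widehat V_N=n^{-1}\sum_{j\le N}\hat\sigma_j^{-2}$.

For $1\le N\le\bar N$, let $\hat k_N$ minimize $\mathbb E_2k(X)^2$ over $k\in\mathcal S$, subject to

$$\mathbb E_2[\hat\psi_j(W)\{Y-\tilde g(X)-k(X)\}]=0,\qquad1\le j\le N.\tag{3.1}$$

Set $\hat k_N=0$ if any step is undefined. Our estimator is $\hat g_N=\tilde g+\hat k_N$, truncated at a known bound for $|g|$. To choose $N$, let $\widehat N$ maximize

$$\mathbb E_2\hat k_N(X)^2-\operatorname{pen}(N),\qquad\operatorname{pen}(N)=\kappa\{\widehat V_N+(n\hat\sigma_N^2)^{-1}\log n\},\tag{3.2}$$

where $\kappa$ is a constant. Write $\hat k=\hat k_{\widehat N}$ and $\hat g=\hat g_{\widehat N}$. If $\beta$ is known we may instead use $N_\beta$, the largest $N\le\bar N$ for which $\widehat V_N\le\hat\sigma_N^{2\beta}$.

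Finally, when the pilot is the least-squares fit of $Y$ in $\mathcal S$, we write $\hat b=-\hat k$. This estimates the confounding function.

**4. Theoretical properties.**

4.1. *Correction of an arbitrary pilot.* We use the following conditions, in which $C_0\ge5$ and $C_1\ge1$ are fixed. The first requires smoothness of the design, but no lower bound on singular values and no condition on their spacings.

A.1. The density $f$ of $(X,W)$ has continuous derivatives of all orders up to $r$, bounded by $C_1$. Its marginals $f_X$ and $f_W$ are at least $1/C_1$.

A.2. Model (1.1) holds, with $|g|\le C_0$ and $E\{\exp(U^2/C_0^2)|X,W\}\le2$.

A.3. The pilot depends only on the first half of the sample, and either $|\tilde g|\le2C_0$ or $\tilde g\in\mathcal S$. The constant $\kappa$ exceeds a threshold determined by $C_0,C_1,p,q$ and $r$.

Below, $C$ and $c$ denote positive constants depending only on the fixed parameters, and $n$ is sufficiently large. For $a\in L_2(P_X)$, put

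$$a_{[N]}=\Phi_{4\sigma_{N+1}}a,\qquad a^*_{[N]}=\sum_{j:\,\sigma_j>4\sigma_{N+1}}\sigma_j^{-1}\langle a,\phi_j\rangle\psi_j,$$

so that $K^*a^*_{[N]}=a_{[N]}$. Define

$$\rho_n(a)=\min_{N:\,\sigma_N\ge2\bar\eta}\Big[\|a-a_{[N]}\|+\eta\|a^*_{[N]}\|+\{V_N+(n\sigma_N^2)^{-1}\log n\}^{1/2}\Big].$$

The three terms represent bias, the effect of estimating $K$, and noise.

THEOREM 4.1. *Assume A.1–A.3. With probability $1-O(n^{-2})$, for all $a\in L_2(P_X)$ simultaneously,*

$$\|\hat g-g\|\le(1+C\eta)\|\tilde g-g-a\|+C\rho_n(a).\tag{4.1}$$

*In particular, $\|\hat g-g\|\le(1+C\eta)\|\tilde g-m\|+C\rho_n(b)$.*

No smoothness of $g$ is assumed. Any adaptivity that the pilot possesses as a regression estimator passes to $\hat g$.

If $g$ and $\tilde g$ both lie in a class $\mathcal G$, we may instead take $a=\tilde g-g$. Then $\|\hat g-g\|\le C\sup_{a\in\mathcal G-\mathcal G}\rho_n(a)$, whatever the confounding function. This is the conventional type of bound for spectral cut-off, so a pilot confined to $\mathcal G$ gives both guarantees at once.

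4.2. *Convergence rates.* Given $f$ and $s,\beta,M>0$, let $\mathcal P$ be the class of distributions with design $f$ that satisfy A.2, $\|g\|_{C^s}\le1$ and $b\in\mathcal B(\beta,M)$. Here $C^s$ is the usual Hölder space. Put

$$R_n=\max_{N\ge1}\min(\sigma_N^{2\beta},V_N),$$

with $V_N=\infty$ if $\sigma_N=0$. We require that

$$r\min(\beta,1)>d(1+s/p).\tag{4.2}$$

If $f$ is infinitely differentiable, this can be arranged for any $s$ and $\beta$.

THEOREM 4.2. *Assume A.1 and (4.2). Let the pilot be the least-squares piecewise polynomial of degree less than $r$ on cubes of side $\asymp n^{-1/(2s+p)}$, truncated at $\pm2C_0$. Then*

$$\sup_{\mathcal P}E\|\hat g_{N_\beta}-g\|^2\le C\{n^{-2s/(2s+p)}+R_n\}.\tag{4.3}$$

*Under A.3 the same holds for $\hat g$, with $R_n\log n$ in place of $R_n$. For every such design,*

$$R_n\le Cn^{-2\beta/(2\beta+2+p/r)}.\tag{4.4}$$

Thus the rate is polynomial however quickly the singular values decrease. If they decrease geometrically, then $R_n\asymp n^{-\beta/(\beta+1)}$. A logarithmic price for adaptation is familiar in such problems [25]. If $\sigma_j^2\asymp j^{-\alpha}$, then $R_n\asymp n^{-\alpha\beta/(\alpha\beta+\alpha+1)}$, and the proof shows that $\hat g$ needs no logarithmic factor. This is the rate of Hall and Horowitz [12], with the regularity of $b$ in place of that of $g$.

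When $\beta>(2+p/r)s/p$, the proof gives $\rho_n(b)=o(n^{-s/(2s+p)})$. By (4.1), $\hat g$ then estimates $g$ as accurately, to first order, as the pilot estimates $m$.

4.3. *Analytic distributions.* We now show that membership of $b$ in a class (2.1) typically follows from ordinary smoothness.

Let $q\ge p$. Let $e_1=1,e_2,\ldots$ and $e_1'=1,e_2',\ldots$ be the orthonormal tensor-product Legendre polynomials on $[0,1]^p$ and $[0,1]^q$, listed in order of total degree. Fix $\tau>0$, and put $\mu_j=\exp(-\tau\deg e_j)$ and $\mu_k'=\exp(-\tau\deg e_k')$. Consider densities

$$f(x,w)=\sum_{j,k}\mu_j\mu_k'\,\xi_{jk}\,e_j(x)e_k'(w),\qquad\sup_{j,k}|\xi_{jk}|<\infty.\tag{4.5}$$

Every density that is analytic in a neighborhood of the cube has this form for some $\tau$.

Start from any positive density of the form (4.5). To each $\xi_{jk}$ with $j,k\ge2$, add an independent variable uniform on $[-\epsilon_0,\epsilon_0]$. Here $\epsilon_0>0$ may be arbitrarily small, and is small enough to keep the density bounded away from zero. "Almost every design" refers to this perturbation, which is made once and does not depend on $n$.

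Put $\nu=bf_X$. When $(X,U)$ has a density, $\nu(x)=\int uf_{XU}(x,u)\,du$. For $0<\lambda\le1$, let $\mathcal Q$ be the class of distributions with design $f$ that satisfy A.2, $\|g\|_{C^s}\le1$ and

$$\Big|\int\nu e_j\Big|\le M\mu_j^\lambda\qquad\text{for all }j.\tag{4.6}$$

Any analytic $\nu$ satisfies (4.6) for some $\lambda$ and $M$. The value $\lambda=1$ corresponds to $f_{XU}$ being as regular in $x$ as $f$ is.

THEOREM 4.3. *Let $\gamma=\lambda/(2+\lambda)$ if $q=p$, and $\gamma=\lambda/(1+\lambda)$ if $q>p$. For almost every design $f$, and all $s,M>0$ and $0<\lambda\le1$,*

$$\inf_{\check g}\sup_{\mathcal Q}E\|\check g-g\|^2=n^{-\min\{\gamma,\,2s/(2s+p)\}+o(1)},$$

*where the infimum is over all estimators. The estimators of Theorem 4.2, with $r$ large, come arbitrarily close to this exponent without knowledge of $f$. If (4.6) is dropped, the minimax risk is at least $c(\log n)^{-2s}$.*

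For $\lambda=1$ we have $\gamma=1/3$ or $1/2$. These values do not depend on $\tau$, which governs the degree of ill-posedness. With a surplus instrument and $s\le p/2$, the exponent is that of regression without endogeneity.

4.4. *Confidence bands.* The confounding function can be estimated uniformly even when $g$ is merely bounded.

THEOREM 4.4. *Let $\beta,M,\epsilon>0$. If A.1–A.3 hold with $r$ sufficiently large, then, uniformly over distributions with $b\in\mathcal B(\beta,M)$,*

$$\|\hat b-b\|_\infty=O_p(n^{-\beta/(2\beta+2)+\epsilon}).$$

Hence any confidence band for $m$, shifted by $-\hat b$ and widened by $n^{-\beta/(2\beta+2)+2\epsilon}$ on each side, is a band for $g$ with at least the same asymptotic coverage. If $\beta>2s/p$ and $\epsilon$ is small, the widening is $o(n^{-s/(2s+p)})$.

4.5. *Optimality.* The bound (4.3) cannot be improved for any individual design, even if that design is known.

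THEOREM 4.5. *For every $f$ satisfying A.1, with (4.2) in force,*

$$\inf_{\check g}\sup_{\mathcal P}E\|\check g-g\|^2\ge c\{n^{-2s/(2s+p)}+R_n\}.$$

Our last result shows that some restriction on the disturbance is essential. Let $\varepsilon$ be standard normal and independent of $(X,W)$, and let $J_n$ be the number of $j$ with $\sigma_j>n^{-1/2}$.

THEOREM 4.6. *Assume A.1, and let $s>0$. For each $n$ there is a function $h$, with $\|h\|_{C^s}\le1$, such that every estimator satisfies*

$$E_{\rm ex}\|\check g-h\|^2+E_{\rm co}\|\check g\|^2\ge cJ_n^{-2s/p}.$$

*Here $E_{\rm ex}$ refers to the exogenous model $g=h$, $U=\varepsilon$, and $E_{\rm co}$ to the confounded model $g=0$, $U=h(X)-Kh(W)+\varepsilon$.*

In an analytic design $J_n=O(\log^pn)$. Suppose an estimator converges at a polynomial rate when $g=0$, uniformly over the disturbances allowed by A.2. Then its worst-case error is logarithmic *even on exogenous data*. The rates above therefore cannot be obtained by a sharper analysis of such estimators. Conversely, our method cannot be expected to exploit extra smoothness of $g$ when the confounding is rough.

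**5. Examples.** We give three mechanisms under which $b$ lies in a class (2.1). In these narrower models we claim only upper bounds.

5.1. *A confounder that acts like the instrument.* Suppose there is an unobserved variable $H$ with $E(U|X,H)=E(U|H)$, and that $(X,H)$ has the same distribution as $(X,W)$. Then

$$|E\{Uh(X)\}|=|E[E(U|H)\,E\{h(X)|H\}]|\le(EU^2)^{1/2}\|Kh\|,$$

so (2.2) holds with $\beta=1$. By (4.4), the cost of endogeneity is at most of order $n^{-2/(4+p/r)}$, however ill-posed the design.

5.2. *Normal designs.* Suppose again that $E(U|X,H)=E(U|H)$. Let $(X,W)$ and $(X,H)$ be standard bivariate normal, with correlations $\varrho_W$ and $\varrho_H$ in $(0,1)$. The $\phi_j$ are Hermite polynomials, $\sigma_j=\varrho_W^{j-1}$, and $\sum_j\varrho_H^{-2(j-1)}\langle b,\phi_j\rangle^2\le EU^2$. Hence we may take $\beta=\log\varrho_H/\log\varrho_W$.

The support is unbounded, so A.1 fails, but (2.3) applies when the design is known. It bounds the risk by twice that of the regression estimator, plus a multiple of

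$$n^{-\log\varrho_H/\log(\varrho_H\varrho_W)}.$$

This requires no smoothness of $g$ or of $E(U|H)$.

5.3. *Partial randomization.* Let $X^*\in[0,1]$. Form $X$ by adding to $X^*$ a nondegenerate, centered normal variable independent of $(X^*,W,U)$, and reflecting the sum into $[0,1]$. Let $\tau_J$ be the least constant such that $\|h\|_\infty\le\tau_J\|E\{h(X^*)|W\}\|$ for all $h$ in the span of $\cos(\pi jx)$, $0\le j\le J$.

PROPOSITION 5.1. *Suppose $\log\tau_J=o(J^2)$. Then for each $\beta<1$ there is an $M$ such that $b\in\mathcal B(\beta,M)$ for every disturbance with $EU^2\le C_0^2$. Moreover, $J_n=O\{(\log n)^{1/2}\}$.*

The hypothesis allows the problem for $X^*$ to be polynomially or exponentially ill-posed, and the dependence between $U$ and $X^*$ is unrestricted. If the design of $(X,W)$ is smooth, the conventional minimax risk is at least $c(\log n)^{-s}$, by Theorem 4.6. Yet Theorem 4.2 gives the rate $n^{-2s/(2s+1)}+n^{-1/2+\epsilon}$ for any $\epsilon>0$. This resolves the paradox noted in Section 1.

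**6. Technical arguments.**

6.1. *Proof of Theorem* 4.1. *Step 1: Approximation of $K$.* Take $\mathbf x$ and $\mathbf w$ orthonormal in $L_2(P_X)$ and $L_2(P_W)$. Let $\Pi_X$ and $\Pi_W$ be the orthogonal projections onto $\mathcal S$ and $\mathcal V$. Rescaling each cube, and using the bounds on the marginal densities, gives the standard properties

$$|\mathbf x|^2+|\mathbf w|^2\le C\ell^d,\qquad\|\Pi_Xh\|_\infty\le C\|h\|_\infty,\qquad\|h-\Pi_Xh\|_\infty\le C\ell^{-s}\|h\|_{C^s}\tag{6.1}$$

for $s\le r$, and likewise for $\Pi_W$. The kernel of $K$ is $f/(f_Xf_W)$, which has $r$ bounded derivatives. Applying (6.1) to it in each argument, we obtain

$$\|K(I-\Pi_X)h\|_\infty\le Cn^{-1/2}\|h\|,\qquad\|(I-\Pi_W)K\|\le Cn^{-1/2}.\tag{6.2}$$

The same argument with arbitrary $\ell$ shows that $\sigma_j\le Cj^{-r/p}$. Also, $\|K^*\psi\|_{C^r}\le C\|\psi\|$.

We use the matrix Bernstein inequality [24]. Suppose $n$ independent, centered, symmetric $L\times L$ matrices have norms at most $R$, and expected squares of norm at most $v$. Then their mean exceeds $t$ in norm with probability at most $2L\exp\{-nt^2/(2v+2Rt/3)\}$. Apply this to the centered outer product of $(\mathbf x',\mathbf w')'$ with itself, for which $R,v\le C\ell^d$. With $B=E\mathbf w\mathbf x'$, the event

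$$\mathcal E=\{\|G_i-I\|+\|H_i-I\|+\|B_i-B\|\le C\eta,\ i=1,2\}$$

has probability $1-O(n^{-2})$. We work on $\mathcal E$.

Define $\widehat Kh=\mathbf w'\widehat B\,E\{\mathbf xh(X)\}$, an operator whose singular values are the $\hat\sigma_j$. By (6.2) and Weyl's inequality,

$$\|\widehat K-K\|\le C\eta,\qquad\max_j|\hat\sigma_j-\sigma_j|\le C\eta.\tag{6.3}$$

Since $\eta=o(\bar\eta)$, we have $1/2\le\hat\sigma_j/\sigma_j\le2$ for $j\le\bar N$. Also, $\sigma_N\ge2\bar\eta$ implies $N\le\bar N$.

*Step 2: The corrections are nested projections.* Write elements of $\mathcal S$ as $k=\mathbf x'G_2^{-1/2}z$. Then $\mathbb E_2k^2=|z|^2$ and $\|k\|\le(1+C\eta)|z|$. Put

$$A_N=(\mathbf u_1,\ldots,\mathbf u_N),\quad\Sigma_N=\operatorname{diag}(\hat\sigma_1,\ldots,\hat\sigma_N),\quad D=H_1^{-1/2}B_2G_2^{-1/2},\quad D_N=A_N'D.$$

Because $\|D-\widehat B\|\le C\eta$, for $N\le\bar N$ and $y\in\mathbb R^N$ we have

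$$|D_N'y|\ge|\Sigma_Ny|-C\eta|y|\ge\tfrac12|\Sigma_Ny|.$$

Thus $D_N$ has full row rank, and its Moore–Penrose inverse satisfies $|D_N^+y|\le2|\Sigma_N^{-1}y|$. Let $Q_N=D_N^+D_N$. These are orthogonal projections with increasing ranges.

Put $\delta=g-\tilde g$ and $\delta^\perp=\delta-\Pi_X\delta$. Let $\Theta h=G_2^{1/2}E\{\mathbf xh(X)\}$ be the coordinate vector of $\Pi_Xh$, and put $\theta=\Theta\delta$. The constraints (3.1) read $D_Nz=A_N'(D\theta+e)$, where

$$e=H_1^{-1/2}\,\mathbb E_2[\mathbf w\{U+\delta^\perp(X)\}].$$

Let $\zeta=D_{\bar N}^+A_{\bar N}'e$. Then $D_N\zeta=A_N'e$ for all $N\le\bar N$. Hence the coordinate vector $\hat z_N$ of $\hat k_N$ satisfies

$$\hat z_N=Q_N(\theta+\zeta),\qquad|Q_N\zeta|\le2|\Sigma_N^{-1}A_N'e|.\tag{6.4}$$

*Step 3: Noise.* By A.3 and (6.1), $\|\delta^\perp\|_\infty\le C$, and so $\|K\delta^\perp\|_\infty\le Cn^{-1/2}$ by (6.2). Condition on the first half of the sample and on the $W_i$ in the second half. Then the $n$ variables

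$$Z_i=U_i+\delta^\perp(X_i)-K\delta^\perp(W_i)$$

are independent, centered and uniformly sub-Gaussian.

Let $F_N$ be the matrix with columns $n^{-1}\Sigma_N^{-1}A_N'H_1^{-1/2}\mathbf w(W_i)$. It is determined by the conditioning variables. When $H_1$ and $H_2$ are within $C\eta$ of $I$, we have $F_NF_N'\preceq2n^{-1}\Sigma_N^{-2}$. Therefore, by (6.4),

$$|Q_N\zeta|\le2|F_NZ|+C(n\hat\sigma_N^2)^{-1/2}.$$

For any $N\le\bar N$ determined by the first half, it follows that

$$E(|Q_N\zeta|^2\,1_{\mathcal E}\mid\text{first half})\le C\widehat V_N.\tag{6.5}$$

If $E\exp(t'Z)\le\exp(v|t|^2/2)$ for all $t$, then $|FZ|^2\le v(2\operatorname{tr}FF'+3x\|F\|^2)$ with probability at least $1-e^{-x}$, for any fixed matrix $F$ [13]. Take $x=3\log n$ and sum over $N\le\bar N\le n$. If $\kappa$ is large enough, then outside a further event of probability at most $n^{-2}$,

$$|Q_N\zeta|^2\le\tfrac14\operatorname{pen}(N)\qquad\text{for all }N\le\bar N.\tag{6.6}$$

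*Step 4: Bias.* We claim that, for all $N\le\bar N$ and all $a$,

$$|(I-Q_N)\theta|\le(1+C\eta)\|\Pi_X(\tilde g-g-a)\|+C\|a-a_{[N]}\|+C\eta\|a^*_{[N]}\|.\tag{6.7}$$

Put $\psi=a^*_{[N]}$. We have $-\delta=(\tilde g-g-a)+(a-a_{[N]})+K^*\psi$ and $|\Theta h|\le(1+C\eta)\|\Pi_Xh\|$. So it suffices to prove that $|(I-Q_N)\Theta K^*\psi|\le C\eta\|\psi\|$, and we may assume $\psi\ne0$.

Let $y=E\{\mathbf w\psi(W)\}$ and $y^\perp=y-A_NA_N'y$. By (6.2) and the definition of $\mathcal E$, the vector $\Theta K^*\psi$ is within $C\eta\|\psi\|$ of $\widehat B'y$, and hence of $D_N'A_N'y+\widehat B'y^\perp$. The first of these two terms is annihilated by $I-Q_N$. The second has norm at most $\hat\sigma_{N+1}|y^\perp|$.

We bound $|y^\perp|$ by an argument of the type due to Wedin [27]. Let $\sigma$ be the least singular value of $K$ exceeding $4\sigma_{N+1}$. Then $\sigma\ge\sigma_N\ge\bar\eta/2$, so $\hat\sigma_{N+1}\le\sigma/2$ by (6.3).

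Let $T_X$ and $T_W$ project onto the spans of the $\phi_j$ and $\psi_j$ with $\sigma_j\ge\sigma$. Let $\widehat T_X$ and $\widehat T_W$ project onto the orthogonal complements of the first $N$ right and left singular functions of $\widehat K$. The operator $\widehat T_W\widehat K=\widehat K\widehat T_X$ has norm $\hat\sigma_{N+1}$. Also $T_W=KK^-$, where $K^-=\sum_{\sigma_j\ge\sigma}\sigma_j^{-1}\langle\cdot,\psi_j\rangle\phi_j$ has norm $1/\sigma$. Therefore

$$\|\widehat T_WT_W\|\le\|\widehat T_W(K-\widehat K)K^-\|+\|\widehat K\widehat T_XT_XK^-\|\le C\eta/\sigma+\tfrac12\|\widehat T_XT_X\|.$$

Passing to adjoints gives the same inequality with $X$ and $W$ interchanged, so $\|\widehat T_WT_W\|\le2C\eta/\sigma$. Since $|y^\perp|\le\|\widehat T_WT_W\psi\|$, we obtain $\hat\sigma_{N+1}|y^\perp|\le C\eta\|\psi\|$. This proves (6.7).

*Step 5: Choice of $N$.* Fix $N\le\bar N$ and put $t=\operatorname{pen}(N)^{1/2}$. We show that (6.6) implies

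$$|\hat z_{\widehat N}-\theta|\le|(I-Q_N)\theta|+2t.\tag{6.8}$$

If $\widehat N\le N$, then (3.2) gives $|\hat z_N-\hat z_{\widehat N}|^2=|\hat z_N|^2-|\hat z_{\widehat N}|^2\le t^2$. Now (6.8) follows from (6.4) and (6.6).

If $\widehat N>N$, put $\Delta=Q_{\widehat N}-Q_N$. Then

$$|\Delta(\theta+\zeta)|^2\ge\operatorname{pen}(\widehat N)-t^2\ge4|\Delta\zeta|^2-t^2,$$

whence $|\Delta\zeta|\le|\Delta\theta|+t$. Therefore

$$|\hat z_{\widehat N}-\theta|\le|Q_N\zeta|+\{|\Delta\zeta|^2+|(I-Q_{\widehat N})\theta|^2\}^{1/2}\le\tfrac t2+t+|(I-Q_N)\theta|,$$

which again gives (6.8).

*Step 6: Conclusion.* Take $N$ to be the minimizer in $\rho_n(a)$. By (6.3), (6.7) and (6.8),

$$\|\hat k-\Pi_X\delta\|\le(1+C\eta)\|\Pi_X(\tilde g-g-a)\|+C\rho_n(a).\tag{6.9}$$

By (6.2),

$$\|\delta^\perp\|\le\|(I-\Pi_X)(\tilde g-g-a)\|+\|a-a_{[N]}\|+Cn^{-1/2}\|a^*_{[N]}\|.\tag{6.10}$$

Truncation does not increase error, so $\|\hat g-g\|^2\le\|\hat k-\Pi_X\delta\|^2+\|\delta^\perp\|^2$. Minkowski's inequality now gives (4.1). The events used do not depend on $a$. ∎

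6.2. *Proof of Theorem* 4.2. Put $\beta'=\min(\beta,1)$. For $a\in\mathcal B(\beta,M)$, write $a=\sum_{i\ge0}a^{(i)}$, where $a^{(i)}=(\Phi_{2^{-i-1}}-\Phi_{2^{-i}})a$. Then

$$\|a^{(i)}\|\le M2^{-i\beta},\qquad a^{(i)}=K^*\psi^{(i)}\quad\text{with }\|\psi^{(i)}\|\le2M2^{i(1-\beta)}.\tag{6.11}$$

For $0<s<r$, the Gagliardo–Nirenberg inequality states that $\|h\|_{C^s}\le C\|h\|^{1-\vartheta}\|h\|_{C^r}^\vartheta$, where $\vartheta=(2s+p)/(2r+p)$. It gives $\|a^{(i)}\|_{C^s}\le CM2^{i(\vartheta-\beta)}$. Summing over $i$, we find that

$$\|a\|_{C^s}\le CM\qquad\text{whenever }0<s<r\beta'-p.\tag{6.12}$$

Under (4.2), therefore, $\|m\|_{C^s}\le C$. Also $|m|\le2C_0$, by A.2.

Consider least squares in a piecewise polynomial space of dimension $L$, with projection $\Pi$. In an orthonormal basis, its coefficients differ from those of $\Pi m$ by the inverse Gram matrix times the sample mean of the basis vector multiplied by $Y-\Pi m(X)$. That mean is centered, with mean square $O(L/n)$. If $L\log n=o(n)$, the Gram matrix is at least $I/2$ with probability $1-O(n^{-2})$, as in Step 1. Together with (6.1) and truncation, this gives $E\|\tilde g-m\|^2\le Cn^{-2s/(2s+p)}$.

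Next let $\sigma_N\ge\bar\eta/2$, and put $\Lambda=n^{1/2}\bar\eta$. By (6.11), $\eta\|b^*_{[N]}\|\le C\bar\eta\sigma_N^{\beta'-1}$. If $\Lambda\sigma_N^{\beta'}\le1$, then $\bar\eta\sigma_N^{\beta'-1}\le V_N^{1/2}$. Otherwise $\sigma_N^{-1}<\Lambda^{1/\beta'}$, and $\bar\eta\sigma_N^{\beta'-1}\le n^{-1/2}\Lambda^{1/\beta'}$. Hence

$$\|b-b_{[N]}\|^2+\eta^2\|b^*_{[N]}\|^2\le C\{\sigma_{N+1}^{2\beta}+V_N+n^{-1}\Lambda^{2/\beta'}\}.\tag{6.13}$$

Since $\Lambda^2\asymp n^{d/(2r)}\log^3n$, condition (4.2) implies that

$$n^{-1}\Lambda^{2/\beta'}=o(n^{-2s/(2s+p)}),\qquad n\bar\eta^{2+2\beta}\to0.\tag{6.14}$$

Take $N=N_\beta$. On $\mathcal E$ we have $V_N\le C\sigma_N^{2\beta}$, so $V_N\le CR_n$. We also have $\sigma_{N+1}^{2\beta}\le CV_{N+1}$. If $N<\bar N$, this follows from the definition of $N_\beta$. If $N=\bar N$, it follows from (6.14), because then $\sigma_{N+1}<2\bar\eta$. Hence $\sigma_{N+1}^{2\beta}\le CR_n$.

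Now $|\hat z_N-\theta|\le|(I-Q_N)\theta|+|Q_N\zeta|$. Combine this with (6.5), with (6.7) and (6.10) for $a=b$, and with (6.13). The result is (4.3), since the complement of $\mathcal E$ contributes only $O(n^{-2})$.

For $\hat g$, take $N$ to be the largest integer with $V_N\le\sigma_N^{2\beta}$. Then $V_N+\sigma_{N+1}^{2\beta}\le2R_n$. Also $n\sigma_N^{2+2\beta}\ge1$, so $\sigma_N\ge2\bar\eta$ by (6.14). Thus

$$\rho_n(b)^2\le C\{R_n+(n\sigma_N^2)^{-1}\log n+n^{-1}\Lambda^{2/\beta'}\}.\tag{6.15}$$

The middle term is at most $R_n\log n$, and is $o(R_n)$ if $\sigma_j^2\asymp j^{-\alpha}$. Theorem 4.1 gives the stated bound.

Finally, $\sigma_N\le CN^{-r/p}$ implies $V_N\le Cn^{-1}\sigma_N^{-2-p/r}$, which yields (4.4). ∎

6.3. *Proof of Theorem* 4.3. Constants may now depend on $f$. Note that A.1 holds for every $r$, and that our $L_2$ norms are equivalent to the Lebesgue ones.

*Step 1: Invertibility.* Let $\Xi_J=(\xi_{jk})_{j,k\le J}$, in which $\xi_{11}=1$. We show that, almost surely, $\|\Xi_J^{-1}\|\le J^C$ for all large $J$. This is an elementary form of smoothed analysis; compare [21].

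The Schur complement $\Gamma$ of the $(1,1)$ entry has independent entries, with densities at most $1/(2\epsilon_0)$. Let $t_i$ be the distance of its $i$th row from the span of the others. A unit normal to that span has a coordinate of modulus at least $J^{-1/2}$. Conditioning on all entries but the corresponding one gives $P(t_i\le J^{-3})\le J^{-5/2}/\epsilon_0$. The squared Hilbert–Schmidt norm of $\Gamma^{-1}$ is $\sum_it_i^{-2}$. By the Borel–Cantelli lemma, $\|\Gamma^{-1}\|\le J^{7/2}$ eventually. Block inversion proves the claim, and we fix a design for which it holds.

Put $\iota=1$ if $q=p$, and $\iota=0$ if $q>p$. Since $\deg e_J\asymp J^{1/p}$ and $\deg e_J'\asymp J^{1/q}$, we have

$$J^C=\mu_J^{-o(1)},\qquad\mu_J'=\mu_J^{\iota+o(1)},\qquad\gamma=\lambda/(1+\iota+\lambda).$$

Consecutive weights have bounded ratios. The $\ell_2$ norms of the tails of $(\mu_j^\lambda)$ and $(\mu_k')$ beyond $J$ are at most $J^C\mu_J^\lambda$ and $J^C\mu_J'$.

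*Step 2: Upper bound.* Let $\nu_j=\int\nu e_j$. Solve $\Xi_Jy=(\nu_j/\mu_j)_{j\le J}$, so that $|y|\le J^C\mu_J^{\lambda-1}$, and put $\psi=\sum_{k\le J}y_ke_k'/\mu_k'$. The function $f_XK^*\psi=\int f(\cdot,w)\psi(w)\,dw$ has $j$th Legendre coefficient $\mu_j\sum_{k\le J}\xi_{jk}y_k$. This equals $\nu_j$ for $j\le J$. Consequently

$$\|b-K^*\psi\|\le J^C\mu_J^\lambda,\qquad\|\psi\|\le J^C\mu_J^{\lambda-1}/\mu_J',$$

and so

$$\|b-\Phi_\sigma b\|\le\|b-K^*\psi\|+\sigma\|\psi\|\le J^C\mu_J^\lambda\{1+\sigma/(\mu_J\mu_J')\}.$$

Take the largest $J$ with $\mu_J\mu_J'\ge\sigma$. The bound becomes $\sigma^{\lambda/(1+\iota)+o(1)}$ as $\sigma\to0$, uniformly over $\mathcal Q$. Thus for each $\beta<\lambda/(1+\iota)$ there is an $M'$ such that $b\in\mathcal B(\beta,M')$ throughout $\mathcal Q$. Apply Theorem 4.2, with $\beta$ near its bound and $r$ large.

*Step 3: Lower bound.* Taking $U=\varepsilon$ gives an ordinary regression problem, in which $W$ carries no further information about $g$. Its minimax risk is at least $cn^{-2s/(2s+p)}$ [22].

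For the other term, given $|h|\le1$, let $\mathbb P_h$ be the distribution with design $f$ and $Y=Kh(W)+\varepsilon$. It satisfies A.2, with

$$g=h,\qquad U=Kh(W)-h(X)+\varepsilon,\qquad b=K^*Kh-h.\tag{6.16}$$

For samples of size $2n$, the Kullback–Leibler divergence between $\mathbb P_{h_1}$ and $\mathbb P_{h_2}$ is $n\|K(h_1-h_2)\|^2$.

Choose $y\in\mathbb R^{J+1}$ with $y_{J+1}=1$ and $\sum_{j\le J+1}\xi_{jk}y_j=0$ for $k\le J$. By Step 1, $|y|\le J^C$. With $C'$ a sufficiently large constant, put

$$h=J^{-C'}\mu_J^{1+\lambda}\sum_{j\le J+1}y_je_j/\mu_j.$$

The first $J$ Legendre coefficients of $f_WKh$ vanish, and derivatives of the $e_j$ of any fixed order grow polynomially in $j$. So, for large $J$,

$$\|Kh\|\le\mu_J^{1+\lambda}\mu_J',\qquad\|h\|\ge cJ^{-C'}\mu_J^\lambda,\qquad\|h\|_{C^s}\le1.$$

We check (4.6) for $\nu=f_XK^*Kh-f_Xh$. The $j$th coefficient of the first term is at most $C\mu_j\|Kh\|$ in modulus.

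For the second term, the $l$th coefficient of $f_X$ is $O(\mu_l)$. The integral $\int e_ie_le_j$ is bounded by $\|e_i\|_\infty$. It vanishes unless, in each coordinate, the degrees of $e_l$ and $e_j$ differ by at most that of $e_i$. For $i\le J+1$ there are at most $J^C$ such $l$, and each satisfies $\mu_l\le\mu_l^\lambda\le(\mu_j/\mu_i)^\lambda$. Hence

$$\Big|\int f_Xhe_j\Big|\le J^{C-C'}\mu_J^{1+\lambda}\sum_{i\le J+1}\mu_i^{-1}(\mu_j/\mu_i)^\lambda=o(1)\,\mu_j^\lambda,$$

uniformly in $j$, as $J\to\infty$. Thus $\mathbb P_h\in\mathcal Q$, and clearly $\mathbb P_0\in\mathcal Q$.

Take the least $J$ with $\mu_J^{1+\lambda}\mu_J'\le n^{-1/2}$. The divergence between the two samples is at most 1. By the two-point bound ([26], Chapter 2), the minimax risk is at least $c\|h\|^2\ge n^{-\gamma+o(1)}$.

Finally, (4.5) gives $\sigma_{J+1}\le J^C\mu_J$, so $J_n=O(\log^pn)$. The last assertion of the theorem follows from Theorem 4.6. ∎

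6.4. *Proof of Theorem* 4.4. Here $\tilde g\in\mathcal S$, and $\|\tilde g-\Pi_Xm\|=O_p(\eta)$ by the least-squares calculation in Section 6.2. Since $\Pi_X\delta=-\Pi_Xb-(\tilde g-\Pi_Xm)$, inequality (6.9) with $a=b$ gives

$$\|\hat b-\Pi_Xb\|=O_p\{\eta+\rho_n(b)\}.$$

By (6.15) and (4.4), this is $O_p(n^{-\beta/(2\beta+2)+\epsilon/2})$ when $r$ is large. By (6.1), passing to the uniform norm on $\mathcal S$ costs a factor $C\ell^{d/2}=O(n^{d/(4r)})$. By (6.1) and (6.12), with $s=r\beta'-p-1$,

$$\|b-\Pi_Xb\|_\infty\le Cn^{-\beta'/2+(p+1)/(2r)}.$$

Since $\beta'/2>\beta/(2\beta+2)$, the result follows for large $r$. ∎

6.5. *Proof of Theorem* 4.5. The term $n^{-2s/(2s+p)}$ is obtained by taking $U=\varepsilon$, as in Section 6.3. For the other term, fix $N$ with $\sigma_N>0$, and put $t=\min(1,\sigma_N^{2\beta}/V_N)$. For $\omega\in\{-1,1\}^N$, define

$$h_\omega=c_0(t/n)^{1/2}\sum_{j\le N}\omega_j\sigma_j^{-1}\phi_j.$$

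Then $\|h_\omega\|^2=c_0^2tV_N\le c_0^2\sigma_N^{2\beta}$, and $\Phi_\sigma h_\omega=h_\omega$ for $\sigma<\sigma_N$. Thus $h_\omega\in\mathcal B(\beta,c_0)$, and (6.12) gives $\|h_\omega\|_{C^s}\le1$ if $c_0$ is small.

By (6.16), the confounding function of $\mathbb P_{h_\omega}$ has coefficients $(\sigma_j^2-1)\langle h_\omega,\phi_j\rangle$, so it too lies in $\mathcal B(\beta,c_0)$. Hence $\mathbb P_{h_\omega}\in\mathcal P$ when also $c_0\le M$.

Changing one $\omega_j$ produces a divergence of $4c_0^2t\le4c_0^2$. By Assouad's lemma ([26], Chapter 2), the minimax risk is at least $c\,tV_N=c\min(V_N,\sigma_N^{2\beta})$. Now maximize over $N$. ∎

6.6. *Proof of Theorem* 4.6. Divide $[0,1]^p$ into $L^p$ equal cubes, where $2J_n\le L^p\le CJ_n$. Place in each cube a smooth bump of height $cL^{-s}$, with $c$ so small that every combination with coefficients in $[-1,1]$ has $C^s$ norm at most 1.

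The coefficient vectors whose combination is orthogonal to $\phi_1,\ldots,\phi_{J_n}$ form a nonempty polytope. At an extreme point, at least $L^p-J_n$ coefficients have modulus 1. The corresponding combination $h$ satisfies $\|h\|^2\ge cJ_n^{-2s/p}$ and $\|Kh\|\le n^{-1/2}$.

The two models differ only in that $Y$ is shifted by $Kh(W)$. Their divergence is therefore $n\|Kh\|^2\le1$, and the two-point bound applies. ∎

6.7. *Proof of Proposition* 5.1. The operator $Sh=E\{h(X)|X^*\}$ multiplies $\cos(\pi jx)$ by $e^{-c_1j^2}$, for some $c_1>0$. The density of $X$ is bounded away from zero and infinity.

Let $\|h\|=1$, and write $Sh=h_1+h_2$, where $h_1$ contains the frequencies up to $J$. Then $\|h_2\|_\infty\le Ce^{-c_1J^2}$. Since $Kh=E\{Sh(X^*)|W\}$, this shows that $\sigma_{J+2}\le Ce^{-c_1J^2}$, which gives the bound on $J_n$. It also shows that $\|h_1\|_\infty\le\tau_J(\|Kh\|+Ce^{-c_1J^2})$. Therefore

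$$|E\{Uh(X)\}|=|E\{U\,Sh(X^*)\}|\le C\tau_J(\|Kh\|+e^{-c_1J^2}).$$

Take the least $J$ with $e^{-c_1J^2}\le\|Kh\|$, or let $J\to\infty$ if $Kh=0$. Since $\log\tau_J=o(J^2)$, the right-hand side is at most $M\|Kh\|^\beta$, with $M$ not depending on $h$ or $U$. This is (2.2). ∎
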